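\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tikz}

\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}\ }
\newcommand{\val}{\mathsf{V}}
\newcommand{\lb}{\mathsf{L}}
\newcommand{\ub}{\mathsf{U}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Av}{\mathsf{Av}}
\newcommand{\post}{\mathsf{Post}}
\newcommand{\exit}{\mathsf{bestExit}}
\newcommand{\DEFLATE}{\mathsf{DEFLATE}}
\newcommand{\target}{\mathbf{1}}
\newcommand{\sink}{\mathbf{0}}
\newcommand{\qee}{\hfill$\triangle$}

\title{Value Iteration for Simple Stochastic Games:\\
Short Termination Proof and Convergence Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Bounded value iteration encloses the value of a simple stochastic game between
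a lower and an upper bound. Kelmendi, Kr\"amer, K\v{r}et\'insk\'y and Weininger
showed that the bounds come arbitrarily close if certain end components are
\emph{deflated} in every round. We give a short proof of their theorem. It rests
on one inequality about a single round: the gap that remains is at most a
constant times the progress just made. The proof forms no limits and classifies
no end components, and it need not show that the algorithm ever finds
Minimizer's optimal actions. It also yields an explicit geometric rate of
convergence.
\end{abstract}

\section{Introduction}\label{sec:intro}

\para{Simple stochastic games} (SG) \cite{Con92} are played on a finite state
space divided between two players. The owner of the current state selects an
action, and the action determines the distribution of the next state. Maximizer
wants the play to visit a target, and Minimizer wants to prevent this. The
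probability of a visit under optimal play is the \emph{value}.

\para{Value iteration with guarantees}
Iterating the Bellman operator from below approaches the value \cite{CH08}, but
does not reveal the current error. Iterating from above gives upper bounds,
which may stall in \emph{end components}, sets of states where the play can
remain forever. The algorithm of Kelmendi et al.\ \cite{KKKW18} resolves this.
In each round it disregards the actions of Minimizer that look suboptimal under
the lower bound. It then \emph{deflates} each maximal end component of the
remaining game, capping the upper bound there by Maximizer's best exit. Their
main theorem \cite[Theorem~2]{KKKW18} says that the bounds are monotonic and
correct, and that the algorithm terminates for every precision.

\para{Proof techniques}
The hard part is termination, because the deflated sets depend on the lower
bound and may keep changing. The proof in \cite{KKKW18} passes to the limit of
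the upper bounds and studies the states where it exceeds the value the most.
This takes two classes of end components defined from the unknown value
(\emph{bloated} and \emph{simple} ones) and a separate convergence theorem for
games without bloated components. It also takes an argument that the lower
bound eventually selects the right components, even in the presence of ties.

We look at one round only, where the deflated sets are fixed and it is
irrelevant whether they are the right ones. We compare the two bounds with each
other, and show that if they are far apart then the round moves one of them
substantially. The value of the game plays no role in this comparison.

\para{Our contribution} consists of the following:
\begin{itemize}
\item We prove the theorem of \cite{KKKW18}, for the same algorithm and all SG,
from two elementary lemmas. The only facts we import are that the value is the
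least fixpoint of the Bellman operator and the Knaster--Tarski theorem.
\item The same proof shows that $O(N^2p^{-N}\log(N/\varepsilon))$ rounds give
precision $\varepsilon$ in all states, where $N$ is the number of states and $p$
the least positive transition probability. We know of no earlier explicit rate
for this algorithm.
\end{itemize}

\para{Related work}
The algorithm and the theorem are due to \cite{KKKW18}; see \cite{EKKW22} for
the journal version. The framework of \cite{KMW23} covers further objectives.
Its convergence proof requires that the strategies read off from value iteration
eventually become optimal. Two other algorithms replace deflating by widest
paths. The first is analysed with the infinite pigeonhole principle
\cite{PTHH20}. The second \cite{PTH25} was designed to have a clean proof, which
shows two fixpoints equal by \emph{maximality inheritance}: successors of a state
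with maximal gap have maximal gap too, as in \cite[Theorem~10.19]{BK08}. The last
step of our Lemma~\ref{lem:progress} is a quantitative form of that principle.
Applying it to two consecutive iterates is what lets us do without limits,
subsequences and eventually optimal strategies.

For Markov decision processes, end components can be collapsed in advance
\cite{BCC14,HM18}, and \cite{HM18} derives a rate that is also exponential
in~$N$. Our auxiliary function $\W$ and our use of bottom components imitate
collapsing within a single round. Bounding the error by the last change is
classical for discounted problems \cite{Put94}. Upper bounds that the Bellman
operator does not increase underlie optimistic value iteration
\cite{HK20,AEKSW22}, and an invariant of the same kind is used for stochastic
parity games in \cite{PH26}.

\para{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation and recalls the algorithm.
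Section~\ref{sec:example} shows the idea on a small game.
Section~\ref{sec:main} contains the complete proof, and
Section~\ref{sec:concl} closes the paper. The appendix compares our pseudocode
with that of \cite{KKKW18}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

\begin{definition}[SG]
A \emph{stochastic game} $\G$ has a finite set $S$ of states, each owned by
Maximizer or by Minimizer. Each state $s$ has a finite non-empty set $\Av(s)$ of
its own actions, and each $a\in\Av(s)$ has a probability distribution
$\delta(s,a,\cdot)$ on $S$. There is an initial state $s_0$, a target $\target$
and a sink $\sink\neq\target$. The only action of $\target$ and of $\sink$ is a
self-loop.
\end{definition}

Let $N=|S|$, and let $p$ be the least positive probability $\delta(s,a,t)$. We
write $\post(s,a)=\{t\mid\delta(s,a,t)>0\}$. The \emph{value} $\val(s)$ is the
supremum over Maximizer's strategies of the infimum over Minimizer's strategies
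of the probability of reaching $\target$ from $s$. Functions on $S$ are compared
pointwise, and for every $f\colon S\to\mathbb R$ we put
\[ f(s,a)=\sum_{t\in S}\delta(s,a,t)\,f(t). \]
An action $a$ of a state $s\in T\subseteq S$ \emph{stays in} $T$ if
$\post(s,a)\subseteq T$, and \emph{exits} $T$ otherwise.

\begin{definition}[EC]
A non-empty set $T\subseteq S$ is an \emph{end component (EC)} if each of its
states has an action staying in $T$, and $T$ is strongly connected through such
actions. An inclusion-maximal EC is called a \emph{MEC}.
\end{definition}

The union of two intersecting ECs is an EC. Hence the MECs are disjoint, and
every EC lies in exactly one of them. The set $\{\target\}$ is a MEC.

\subsection{Bounded value iteration}

An \emph{estimate} is a function $f\colon S\to[0,1]$ with $f(\target)=1$ and
$f(\sink)=0$. The estimates form a complete lattice, with least element $\lb_0$
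and greatest element $\ub_0$. The \emph{Bellman operator}
\[
\B f(s)=
\begin{cases}
\max_{a\in\Av(s)}f(s,a) & \text{if Maximizer owns } s,\\
\min_{a\in\Av(s)}f(s,a) & \text{if Minimizer owns } s
\end{cases}
\]
is a monotone map of this lattice, and its least fixpoint is $\val$, see
\cite{CH08}. Call an estimate $f$ \emph{inductive} if $\B f\le f$. By the
Knaster--Tarski theorem \cite{Tar55}, the least fixpoint lies below every such
$f$:
\begin{equation}\label{eq:tarski}
\B f\le f\quad\Longrightarrow\quad \val\le f .
\end{equation}

\begin{definition}[Deflating \cite{KKKW18}]
Let $f$ be an estimate and $T$ an EC with $\target\notin T$. Put
\[
\exit_f(T)=\max\{f(s,a)\mid \text{Maximizer owns } s\in T
\text{ and } a\in\Av(s) \text{ exits } T\},
\]
where $\max\emptyset=0$. The estimate $\DEFLATE(T,f)$ equals
$\min(f,\exit_f(T))$ on $T$ and $f$ elsewhere.
\end{definition}

Algorithm~\ref{alg:bvi} combines Algorithms 1--4 of \cite{KKKW18}. We call one
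pass through its main loop a \emph{round}, and write $\lb_n,\ub_n$ for the
bounds after $n$ rounds. Line~\ref{line:keep} keeps all actions of Maximizer,
and those actions of Minimizer that attain the minimum in the update of $\lb$.
In particular, every state keeps an action.

\begin{algorithm}[ht]
\caption{Bounded value iteration with deflating \cite{KKKW18}}\label{alg:bvi}
\begin{algorithmic}[1]
\Procedure{BVI}{precision $\varepsilon>0$}
\State $(\lb,\ub)\gets(\lb_0,\ub_0)$
\Repeat
  \State $(\lb',\ub')\gets(\B\lb,\B\ub)$
  \State $\G'\gets\G$, keeping only the actions with $\lb(s,a)\le\lb'(s)$
         \label{line:keep}
  \State $\TT\gets$ the MECs of $\G'$ other than $\{\target\}$
  \For{$T\in\TT$}
     \State $\ub'\gets\DEFLATE(T,\ub')$
  \EndFor
  \State $(\lb,\ub)\gets(\lb',\ub')$
\Until{$\ub(s_0)-\lb(s_0)<\varepsilon$}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\section{Example}\label{sec:example}

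Define the \emph{total gap} after $n$ rounds as
\[ \Phi_n=\sum_{s\in S}\bigl(\ub_n(s)-\lb_n(s)\bigr), \]
and the \emph{progress} of round $n$ as $\Phi_{n-1}-\Phi_n$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node[draw,circle,minimum size=7mm] (x) at (0,0) {$x$};
\node[draw,rectangle,minimum size=7mm] (y) at (2,0) {$y$};
\coordinate (m) at (3.3,0);
\node[draw,rectangle,minimum size=7mm] (one) at (5.2,0.6) {$\target$};
\node[draw,circle,minimum size=7mm] (zero) at (5.2,-0.6) {$\sink$};
\draw[->] (-0.9,0) -- (x);
\draw[->] (x) to[bend left] node[above] {$a$} (y);
\draw[->] (y) to[bend left] node[below] {$b$} (x);
\draw (y) -- node[below] {$c$} (m);
\draw[->] (m) -- node[above] {$\frac13$} (one);
\draw[->] (m) -- node[below] {$\frac13$} (zero);
\draw[->] (m) to[out=90,in=60] node[above] {$\frac13$} (y);
\end{tikzpicture}
\caption{A game from \cite{KKKW18} with $\val(x)=\val(y)=\frac12$. Maximizer owns
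the squares and Minimizer the circles. The loops at $\target$ and $\sink$ are
not drawn.}\label{fig:ex}
\end{figure}

In the game of Figure~\ref{fig:ex} we have $\lb_n(y)=(1-3^{-n})/2$ and
$\lb_n(x)=\lb_{n-1}(y)$ for $n\ge1$. Without deflating, the upper bounds of $x$
and $y$ remain $1$, so the progress tends to zero while the gap does not. With
deflating, $\ub_n(x)=\ub_n(y)=(1+3^{-n})/2$. Then $\Phi_n=3^{1-n}$ for $n\ge1$,
and from the second round on the total gap is half of the progress.

The reason for this proportionality is the path $x\to y\to\sink$. Up to an
error of the order of the progress, the gap at $x$ is at most the gap at $y$,
and the gap at $y$ is at most the average gap after action $c$. A maximal gap
would therefore have to persist along the path, but the gap at $\sink$ is zero.

In general we need such a path from every state. It should cross each deflated
component and leave through the best exit. The obstacle is that deflating only
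caps $\ub$, so $\ub$ can vary within a component and may drop on the way to the
exit. In the analysis we therefore replace $\ub$ by a function $\W$ that is
constant on each deflated component.

\section{Convergence of the Bounds}\label{sec:main}

Section~\ref{sec:sound} shows that the bounds are correct and monotonic.
Section~\ref{sec:progress} relates the gap to the progress and derives the
theorem.

\subsection{Deflating preserves inductive estimates}\label{sec:sound}

\begin{lemma}[Invariant]\label{lem:inv}
If $f$ is an inductive estimate and $T$ is an EC with $\target\notin T$, then
$f'=\DEFLATE(T,f)$ is inductive.
\end{lemma}
\begin{proof}
Let $e=\exit_f(T)$. From $f'\le f$ we get $\B f'\le\B f\le f$, so it remains to
show $\B f'(s)\le e$ for $s\in T$. Every action $a$ staying in $T$ has
$f'(s,a)\le e$. This settles Minimizer's states, since each has such an action.
It also settles Maximizer's states, since their exiting actions satisfy
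$f'(s,a)\le f(s,a)\le e$.
\qed
\end{proof}

\begin{corollary}\label{cor:sound}
For all $n\ge1$ we have $\lb_{n-1}\le\lb_n\le\val\le\ub_n\le\ub_{n-1}$. Moreover,
no step within a round increases the upper bound.
\end{corollary}
\begin{proof}
For the lower bounds, apply $\B^{n-1}$ to $\lb_0\le\B\lb_0\le\B\val=\val$. The
greatest estimate $\ub_0$ is inductive. This property is preserved by $\B$, by
monotonicity, and by deflating, by Lemma~\ref{lem:inv} and because ECs of $\G'$
are ECs of $\G$. Neither operation increases an inductive estimate, and
(\ref{eq:tarski}) gives $\val\le\ub_n$.
\qed
\end{proof}

\subsection{Large gaps force progress}\label{sec:progress}

\begin{lemma}[Gap and progress]\label{lem:progress}
If a round leads from $(\lb,\ub)$ to $(\lb',\ub')$ with progress $\eta$, then
$\ub'-\lb'\le 2Np^{-N}\eta$.
\end{lemma}
\begin{proof}
The progress is the sum of all the numbers $\lb'(s)-\lb(s)$ and
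$\ub(s)-\ub'(s)$, which are non-negative by Corollary~\ref{cor:sound}. Hence
$\lb'\le\lb+\eta$ and $\ub\le\ub'+\eta$. By the first inequality and
Line~\ref{line:keep},
\begin{equation}\label{eq:kept}
\lb'(s,a)\le\lb'(s)+\eta\qquad\text{for every kept action $a$ of $s$.}
\end{equation}
Define
\[
\W(s)=
\begin{cases}
\exit_{\ub}(T) & \text{if } s\in T\in\TT,\\
\B\ub(s) & \text{if $s$ lies in no member of }\TT.
\end{cases}
\]
Every call of $\DEFLATE$ in this round receives an estimate below $\ub$, so
$\ub'\le\W$. Thus it suffices to bound $g=\W-\lb'$.

\smallskip\noindent\emph{Step 1: good actions.}
Call a kept action $a$ of $s$ \emph{good} if $\W(s)\le\W(s,a)+\eta$. Since
$\ub\le\ub'+\eta\le\W+\eta$, this holds whenever $\W(s)\le\ub(s,a)$. Therefore:
\begin{enumerate}
\item[(a)] A state in no member of $\TT$ has a good action. For Maximizer take
one maximizing $\ub(s,a)$, and for Minimizer take any kept one.
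\item[(b)] If Maximizer has an action exiting $T\in\TT$, then one attaining
$\exit_{\ub}(T)$ is good.
\end{enumerate}
Further, as $\W$ is constant on each $T\in\TT$:
\begin{enumerate}
\item[(c)] Every kept action staying in $T\in\TT$ is good.
\end{enumerate}

\noindent\emph{Step 2: bottom components.}
Draw an edge $s\to t$ whenever $t\in\post(s,a)$ for a good action $a$ of $s$. Let
$R$ be a \emph{bottom component} of this graph, that is, a strongly connected
component that no edge leaves. We claim that $g\le0$ on $R$.

Every state has a good action by (a) and (c), so $R$ is an EC of $\G'$ and lies
in a MEC $T$ of $\G'$. If $T=\{\target\}$, then $\W=\lb'=1$ on $R$. Otherwise
$T\in\TT$. By (c), all of $T$ is reachable from $R$, so $R=T$. By (b), Maximizer
then has no action exiting $T$. Hence $\W=0$ on $R$, and the claim follows.

\smallskip\noindent\emph{Step 3: following a path.}
Let $m=\max_s g(s)$ and $h=m-g\ge0$. By (\ref{eq:kept}), a good action $a$ of $s$
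satisfies $g(s)\le g(s,a)+2\eta$. So for every edge $s\to t$ arising from $a$,
\[ p\cdot h(t)\;\le\; h(s,a)\;\le\; h(s)+2\eta . \]
Start in a state with $h=0$ and follow a path of $k<N$ edges to a state $r$ in a
bottom component. Step~2 gives $m\le h(r)$, and so
\[
\ub'-\lb'\;\le\; m\;\le\; h(r)\;\le\;2\eta\sum_{i=1}^{k}p^{-i}
\;\le\;2Np^{-N}\eta ,
\]
as required.
\qed
\end{proof}

\begin{theorem}[Soundness and completeness]\label{thm:main}
For every SG and every $\varepsilon>0$, Algorithm~\ref{alg:bvi} computes bounds
$\lb_0\le\lb_1\le\dots\le\val\le\dots\le\ub_1\le\ub_0$ and terminates. Moreover,
with $C=2N^2p^{-N}$,
\[ \ub_n-\lb_n\;\le\; N\Bigl(\frac{C}{C+1}\Bigr)^{n}. \]
\end{theorem}
\begin{proof}
The chain of inequalities is Corollary~\ref{cor:sound}. Summing
Lemma~\ref{lem:progress} over the states gives $\Phi_n\le C(\Phi_{n-1}-\Phi_n)$,
that is, $\Phi_n\le\frac{C}{C+1}\Phi_{n-1}$. The displayed bound follows since
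$\ub_n-\lb_n\le\Phi_n$ and $\Phi_0\le N$. It is below $\varepsilon$ as soon as
$n>(C+1)\ln(N/\varepsilon)$.
\qed
\end{proof}

\begin{example}
A standard Markov chain shows that the exponential factor is necessary
(cf.~\cite{HM18}). Let $p\le\frac12$, $k=N-2$ and $s_k=\target$. For $i<k$, let
$s_i$ move to $s_{i+1}$ with probability $p$ and to $s_0$ otherwise. Then
$\ub_n(s_0)=\val(s_0)=1$. Reaching the target takes $k$ consecutive forward
moves, so $\lb_n(s_0)\le np^{k}$ by the union bound. Hence the algorithm needs
more than $(1-\varepsilon)p^{-(N-2)}$ rounds.\qee
\end{example}

\subsection*{Summary of the proof:}
\begin{enumerate}
\item The upper bound stays inductive, so it is correct and never increases.
\item In each round, good actions lead from a state where $\W-\lb'$ is maximal
to one where it is at most zero. This bounds the gap by a multiple of the
progress.
\item Each round therefore removes a fixed fraction of the total gap.
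\end{enumerate}

\section{Conclusions}\label{sec:concl}

The stopping criterion of \cite{KKKW18} can be justified by one invariant and
one inequality about a single round. Whatever components the lower bound
suggests, the round that deflates them shrinks the total gap by a fixed factor.
This makes the analysis of bloated and simple end components unnecessary for
the theorem, and gives a geometric rate from the first round on. We have not
treated the simulation-based variant of the algorithm, which updates only some
states per round. It would be interesting to know whether a similar inequality
holds there in expectation.

\begin{thebibliography}{AEKSW22}

\bibitem[AEKSW22]{AEKSW22}
M.~Azeem, A.~Evangelidis, J.~K\v{r}et\'insk\'y, A.~Slivinskiy, and M.~Weininger.
Optimistic and topological value iteration for simple stochastic games.
In \emph{ATVA}, 2022. arXiv:2207.14417.

\bibitem[BCC+14]{BCC14}
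T.~Br\'azdil, K.~Chatterjee, M.~Chmel\'ik, V.~Forejt, J.~K\v{r}et\'insk\'y,
M.~Kwiatkowska, D.~Parker, and M.~Ujma.
Verification of Markov decision processes using learning algorithms.
In \emph{ATVA}, 2014.

\bibitem[BK08]{BK08}
C.~Baier and J.-P. Katoen.
\emph{Principles of Model Checking}. MIT Press, 2008.

\bibitem[CH08]{CH08}
K.~Chatterjee and T.~A. Henzinger.
Value iteration. In \emph{25 Years of Model Checking}, LNCS 5000, 2008.

\bibitem[Con92]{Con92}
A.~Condon. The complexity of stochastic games.
\emph{Information and Computation}, 96(2):203--224, 1992.

\bibitem[EKKW22]{EKKW22}
J.~Eisentraut, E.~Kelmendi, J.~K\v{r}et\'insk\'y, and M.~Weininger.
Value iteration for simple stochastic games: Stopping criterion and learning
algorithm. \emph{Information and Computation}, 285:104886, 2022.

\bibitem[HK20]{HK20}
A.~Hartmanns and B.~L. Kaminski.
Optimistic value iteration. In \emph{CAV}, 2020.

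\bibitem[HM18]{HM18}
S.~Haddad and B.~Monmege.
Interval iteration algorithm for MDPs and IMDPs.
\emph{Theoretical Computer Science}, 735:111--131, 2018.

\bibitem[KKKW18]{KKKW18}
E.~Kelmendi, J.~Kr\"amer, J.~K\v{r}et\'insk\'y, and M.~Weininger.
Value iteration for simple stochastic games: Stopping criterion and learning
algorithm. In \emph{CAV}, 2018. Numbering follows arXiv:1804.04901.

\bibitem[KMW23]{KMW23}
J.~K\v{r}et\'insk\'y, T.~Meggendorfer, and M.~Weininger.
Stopping criteria for value iteration on stochastic games with quantitative
objectives. In \emph{LICS}, 2023. arXiv:2304.09930.

\bibitem[PH26]{PH26}
K.~Phalakarn and I.~Hasuo.
Value iteration for stochastic parity games. arXiv:2607.18355, 2026.

\bibitem[PTH25]{PTH25}
K.~Phalakarn, Y.~C. Tsai, and I.~Hasuo.
Widest path games and maximality inheritance in bounded value iteration for
stochastic games. In \emph{ATVA}, 2025. arXiv:2508.06088.

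\bibitem[PTHH20]{PTHH20}
K.~Phalakarn, T.~Takisaka, T.~Haas, and I.~Hasuo.
Widest paths and global propagation in bounded value iteration for stochastic
games. In \emph{CAV}, 2020. arXiv:2007.07421.

\bibitem[Put94]{Put94}
M.~L. Puterman. \emph{Markov Decision Processes}. Wiley, 1994.

\bibitem[Tar55]{Tar55}
A.~Tarski. A lattice-theoretical fixpoint theorem and its applications.
\emph{Pacific Journal of Mathematics}, 5(2):285--309, 1955.

\end{thebibliography}

\appendix
\section*{Appendix}
\section{Technical remarks on the pseudocode}\label{app:code}

The pseudocode of \cite{KKKW18} leaves a few conventions implicit. We record how
Algorithm~\ref{alg:bvi} settles them, and check that the proof covers the natural
alternatives.

\para{Deflating.}
The MEC $\{\target\}$ has to be skipped: it has no exit, so deflating it would
set the upper bound of the target to $0$. The best exit is evaluated once per
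call of $\DEFLATE$, as in the proof of \cite[Lemma~3]{KKKW18}. The members of
$\TT$ may be processed in any order.

\para{Suboptimal actions.}
Algorithm~2 of \cite{KKKW18} removes an action of Minimizer if its lower bound
exceeds that of its state. Equations (3) and (4) there compute the bound of an
action from the previous iterate, which gives our Line~\ref{line:keep}.

One may instead keep the actions of Minimizer that minimize $\lb'(s,a)$. Our
proof uses only that Maximizer keeps all actions, that every state keeps one,
and (\ref{eq:kept}). At a state of Minimizer, (\ref{eq:kept}) holds for the
actions passing Line~\ref{line:keep}, hence also for those minimizing
$\lb'(s,a)$. So Theorem~\ref{thm:main} holds for this rule too.

The two rules must not be mixed by removing the actions with
$\lb'(s,a)>\lb'(s)$. In Figure~\ref{fig:ex} this would remove the only action of
$x$ in every round, and $\{x,y\}$ would never be deflated.

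\para{In-place updates.}
Appendix~A.2 of \cite{KKKW18} overwrites the bounds one state at a time. A single
assignment $f(s)\gets\B f(s)$ preserves each of the properties $f\le\B f$,
$f\le\val$ and $\B f\le f$. Hence Corollary~\ref{cor:sound} remains true, and a
full sweep gives $\lb'\ge\B\lb$ and $\ub'\le\B\ub$. The first inequality ensures
that Line~\ref{line:keep} keeps all actions of Maximizer and an action in every
state. The second ensures $\ub'\le\W$ outside the deflated sets. The proofs of
Lemma~\ref{lem:progress} and Theorem~\ref{thm:main} then apply unchanged.

\end{document}
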